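\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\st}{st}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\mc}{\mathcal}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{openProblem}{Open Problem}

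\title{The Power of One More Qubit: A Hierarchy Theorem for Two-way Quantum Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A two-way finite automaton with quantum and classical states (2QCFA) can solve remarkably hard problems with a single qubit. We ask whether it ever needs more, when classical states and running time are free.

We show that every additional quantum basis state adds power. For each $d$, there is a group whose word problem is recognized by a 2QCFA with $d+1$ quantum basis states, algebraic amplitudes, and one-sided bounded error, but by no 2QCFA with $d$ quantum basis states. The lower bound allows two-sided bounded error, arbitrary quantum operations with complex amplitudes, any number of classical states, and any running time. In particular, $k+1$ qubits are strictly more powerful than $k$ qubits.

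The hierarchy follows from a structure theorem for groups whose word problem is recognized with $d$ quantum basis states, which gives the exact register size needed for a family of arithmetic groups. The main tool is a stability theorem for quantum Markov chains that is independent of their running time.
\end{abstract}

\section{Introduction}\label{sec:intro}

The 2QCFA of Ambainis and Watrous \cite{AW} is a two-way deterministic finite automaton that controls a quantum register of fixed dimension. It is a natural model in which to ask what a few qubits can do. Ambainis and Watrous showed that one qubit suffices to recognize the palindromes with bounded error, which no two-way probabilistic automaton can do \cite{DS92}. Remscrim \cite{Rem20} showed that one qubit also suffices for the word problems of many groups, including all virtually abelian and all virtually free groups. Other constructions use larger registers \cite{Rem20,YS}. To our knowledge, it was not known whether a larger register is ever necessary.

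There are reasons to suspect that it is not. Quantum branching programs on one qubit compute all of $\mathsf{NC}^1$ \cite{AMP}. Moreover, Aaronson and Drucker \cite{AD} showed that a qubit which can be rotated through a sufficiently small angle acts as an analog counter, and can amplify an arbitrarily small bias in a classical coin. A 2QCFA with access to such rotations could move a linear-algebraic computation into its classical probabilities and read off the answer with one qubit. A lower bound must therefore show that the input tape does not supply such rotations.

Earlier lower bounds do not address this issue. The crossing-sequence bound of Remscrim \cite{Rem21} concerns running time, and the numbers of quantum and classical states affect only its constants. Say has proved time hierarchies at constant space \cite{Say25} and space hierarchies for unbounded space functions \cite{Say26}. These results do not separate one constant number of qubits from another.

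In this paper, we prove that the hierarchy by register dimension is strict at every level. The separating languages are word problems, and the matching algorithms are those of \cite{Rem20}.

\subsection{Statement of the Main Results}\label{sec:results}

We compare a very permissive class with a very restrictive one. The model is described in Section~\ref{sec:prelim:quant}, and $W_G$ denotes the word problem of a finitely generated group $G$.

\begin{definition}
The class $\mathsf{B2QCFA}(d)$ consists of the languages recognized with two-sided bounded error by a 2QCFA with $d$ quantum basis states, arbitrary selective quantum operations, and arbitrary complex amplitudes. The running time is unrestricted, and the machine need not halt.

The class $\mathsf{coRE2QCFA}(d)$ consists of the languages $L$ such that, for every $\epsilon>0$, some 2QCFA with $d$ quantum basis states accepts each $w\in L$ with probability $1$ and rejects each $w\notin L$ with probability at least $1-\epsilon$. This machine must run in expected time $2^{O(n)}$ and use only unitary transformations with entries in $\Qb$ and projective measurements in the computational basis.
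\end{definition}

Neither class restricts the finite number of classical states. Clearly $\mathsf{coRE2QCFA}(d)\subseteq\mathsf{B2QCFA}(d)$.

\begin{theorem}\label{thm:hier}
For every $d\geq 1$, we have $\mathsf{coRE2QCFA}(d+1)\not\subseteq\mathsf{B2QCFA}(d)$.
\end{theorem}

The case $d=1$ is the known separation by palindromes. Since the upper and lower bounds hold in the weak and the strong model respectively, the theorem applies to every model in between.

\begin{corollary}
For every $k$, bounded-error 2QCFA with $k+1$ qubits recognize strictly more languages than those with $k$ qubits. This holds for one-sided or two-sided error, algebraic or complex amplitudes, and projective measurements or general operations.
\end{corollary}

Theorem~\ref{thm:hier} is a special case of an exact determination of register size.

\begin{theorem}\label{thm:exact}
Let $\mathbf G$ be a connected, simply connected, absolutely almost simple algebraic group over $\mathbb Q$, with $\mathbf G(\R)$ compact. Let $S$ be a finite set of primes with $\sum_{p\in S}\operatorname{rank}_{\mathbb Q_p}\mathbf G\geq 2$, and let $G=\mathbf G(\Z[1/S])$. Let $d_0$ be the least dimension of a nontrivial representation of $\mathbf G(\C)$. Then
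\[W_G\in\mathsf{coRE2QCFA}(d_0)\setminus\mathsf{B2QCFA}(d_0-1).\]
\end{theorem}

For example, consider the group of $n\times n$ unitary matrices of determinant $1$ with entries in $\Z[i,1/65]$, for $n\geq2$. Its word problem requires exactly $n$ quantum basis states. The upper bound in Theorem~\ref{thm:exact} comes from the following result, whose dimension parameter is therefore optimal for every $d\geq2$.

\begin{proposition}[{\cite[Theorem 1.4]{Rem20}}]\label{prop:upper}
If a finitely generated group $G$ has a finite-index subgroup that embeds in $\PU(d,\Qb)^k$ for some $k$, then $W_G\in\mathsf{coRE2QCFA}(d)$.
\end{proposition}

The lower bound comes from a partial converse, which holds for all groups. A \emph{subquotient} of a Lie algebra is a quotient of a subalgebra.

\begin{theorem}\label{thm:structure}
Suppose $W_G\in\mathsf{B2QCFA}(d)$. Then a finite-index subgroup $G_0\leq G$ embeds as a Zariski dense subgroup of a real linear algebraic group $Q$, which has a normal algebraic subgroup $Q_2$ with the following properties.
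\begin{enumerate}[(i)]
\item The real Lie algebra $\Lie(Q)/\Lie(Q_2)$ is a subquotient of $\mathfrak{gl}_d(\C)^k$, for some $k$.
\item The subgroup $G_0\cap Q_2$ is discrete in $Q_2$.
\end{enumerate}
\end{theorem}

Informally, $Q/Q_2$ is the part of the group stored in the quantum register, and $Q_2$ is the part stored in classical probabilities. Statement (ii) says that the latter can be read only to a fixed precision, however long the machine runs.

\subsection{Outline of the Paper}

Section~\ref{sec:stab} proves that, under a condition on Kraus operators, small relative perturbations of a quantum Markov chain have a small effect on its acceptance probability. In Section~\ref{sec:group}, we attach an algebraic group $H$ to a 2QCFA and identify a normal subgroup $H_2$ whose elements change probabilities without changing the spans of Kraus operators. Section~\ref{sec:long} shows that arbitrarily long input blocks satisfy the condition of Section~\ref{sec:stab}, once a parameter in a compact group has been fixed. Section~\ref{sec:lower} combines these facts with a recurrence argument to prove the main theorems.

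Several ingredients have precedents. Relative perturbation bounds for classical chains underlie the lower bounds of Dwork and Stockmeyer \cite{DS90}. Kindler and O'Donnell \cite{KO} proved continuity for a fixed quantum automaton driven by a biased coin; we need uniformity over families in which the spans of the Kraus operators vary and degenerate. Our argument for this is related to the no-programming theorem \cite{NC}, and the span of the operators $K'^\dagger K$ plays a similar role in quantum metrology \cite{ZJ}. We also use the reduction of two-way to one-way automata by determinants (cf.\ \cite{Kaneps}), Weil's method of extending a generically defined group law \cite{Weil}, ideas from the theory of subspace semigroups \cite{OP}, and the minimal-rank method from the theory of matrix products (cf.\ \cite{GM}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum Channels and the 2QCFA}\label{sec:prelim:quant}

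A \emph{graded space} is a finite-dimensional Hilbert space $\mc H=\bigoplus_c\mc H_c$, where $c$ is a classical label. Let $p_c$ be the projection onto $\mc H_c$. An operator $K$ is \emph{homogeneous} if $K=p_{c'}Kp_c$ for some \emph{source} $c$ and \emph{target} $c'$. A space of operators is \emph{graded} if it is spanned by homogeneous operators. Products and sums of spaces of operators always denote linear spans.

An \emph{operation} is a map $\Phi(Y)=\sum_aK_aYK_a^\dagger$ on block-diagonal operators, with each $K_a$ homogeneous. Its adjoint is $\Phi^*(X)=\sum_aK_a^\dagger XK_a$, and it is a \emph{channel} if $\Phi^*(I)=I$. We write $\Phi\leq\Psi$ if $\Psi-\Phi$ is an operation. The \emph{Kraus space} $V_\Phi$ is the span of the $K_a$; it is the support of the Choi matrix of $\Phi$. We have $V_{\Psi\Phi}=V_\Psi V_\Phi$. We call $V_\Phi^\dagger V_\Phi$ the \emph{pair space} of $\Phi$. For a graded space of operators $V$, put $\langle V\rangle=\sum_cp_cV^\dagger Vp_c$.

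We say that $\Psi$ \emph{factors through} $\Phi$ if $\Psi=\Omega\Phi$ for a channel $\Omega$. By compactness, limits of such $\Psi$ also factor through $\Phi$.

\begin{lemma}\label{lem:pairs}
If $\Psi$ factors through $\Phi$, then $V_\Phi^\dagger V_\Phi\subseteq V_\Psi^\dagger V_\Psi$.
\end{lemma}
\begin{proof}
If $\Omega$ has Kraus operators $\Omega_b$, then $K'^\dagger K=\sum_b(\Omega_bK')^\dagger(\Omega_bK)$.
\end{proof}

We use the standard decomposition of a channel into recurrent and transient parts; see \cite[Chapter 6]{Wolf} and \cite{BN,CP}. The graded form below follows by applying it to the average of $\Phi$ and $Y\mapsto\sum_cp_cYp_c$.

\begin{proposition}\label{prop:channel}
Let $\Phi$ be a channel on $\mc H$, let $\mc A$ be the algebra generated by $V_\Phi$ and the $p_c$, and let $R$ be the sum of the simple $\mc A$-submodules of $\mc H$.
\begin{enumerate}[(a)]
\item The algebra $\mc A|_R$ is closed under adjoints. If $\mc H$ is simple, every fixed point of $\Phi^*$ is scalar.
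\item The operation induced by $\Phi$ on $\mc H/R$ has spectral radius less than $1$.
\item No composition factor of $\mc H/R$ is isomorphic to a submodule of $\mc H$.
\end{enumerate}
\end{proposition}

Part (c) follows from (b), since $\Phi$ has spectral radius $1$ on every nonzero submodule.

A 2QCFA with $d$ quantum basis states has a finite set of classical states, a register $\C^d$, and a classical head on a read-only tape $\#_Lw\#_R$. In each step, the classical state and the scanned symbol determine a finite family of operations on $\C^d$ whose sum is a channel. The observed member of the family determines the next classical state and the head movement. The machine recognizes $L$ with error $\epsilon<1/2$ if it accepts members of $L$ with probability at least $1-\epsilon$, and nonmembers with probability at most $\epsilon$.

\subsection{Groups and the Word Problem}

Let $\Sigma$ consist of a finite generating set of $G$ and the formal inverses of its elements. The \emph{word problem} $W_G\subseteq\Sigma^*$ is the set of strings that represent the identity. Our results hold for every choice of $\Sigma$.

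A \emph{real algebraic group} is a Zariski closed subgroup of some $\GL_m(\R)$. The Zariski closure of a nonempty subsemigroup of such a group is a group. A \emph{regular} function is locally a quotient of polynomials, possibly complex valued, with nonvanishing denominator. A statement holds \emph{generically} if it holds on a dense Zariski open set.

The orbits of a compact linear group are Zariski closed, because invariant polynomials separate them. Homogenizing these polynomials shows that the cone $\R\mc G$ over a compact linear group $\mc G$ is also Zariski closed.

\section{Stability of Quantum Markov Chains}\label{sec:stab}

In this section, $\mc H$ has two one-dimensional summands $\acc$ and $\rej$. A channel is \emph{absorbing} if it fixes both of these states. Its \emph{acceptance operator} is $X_\Phi=\lim_n(\Phi^*)^n(p_\acc)$.

\begin{theorem}\label{thm:stab}
Let $\widehat V$ be a graded space of operators. Let $\mc P$ be a compact set of absorbing channels, each of which satisfies $V_\Phi\subseteq\widehat V$ and $\langle V_\Phi\rangle=\langle\widehat V\rangle$. For every $\eta>0$ there is a $\delta>0$ such that, for every $\Phi\in\mc P$ and every channel $\Phi'$,
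\[(1-\delta)\Phi\leq\Phi'\leq(1+\delta)\Phi\quad\Longrightarrow\quad\lVert X_\Phi-X_{\Phi'}\rVert\leq\eta.\]
\end{theorem}

The conclusion fails for the set of all absorbing channels, by \cite{AD}. The hypothesis will allow us to treat the entries of $K$ and of $K^\dagger$ as independent variables while still preserving trace. We show that the acceptance operator is then a regular function of these variables.

\subsection{Polarized Operations}

Let ${}^*\C$ be a nonprincipal ultrapower of $\C$. Let $O$ be its valuation ring of finite elements, with maximal ideal $\mathfrak m$ and standard part map $\st:O\to\C$. Let $\mc R$ be the localization of $(O\otimes_\C O)[s]$ at the kernel of the \emph{residue map}
\[x\otimes y\mapsto\st(x)\st(y),\qquad s\mapsto0.\]
As $\C$ is algebraically closed, $\mc R$ is a local domain. It has the involution $(x\otimes y)^*=\bar y\otimes\bar x$, $s^*=s$. For matrices $K,K'$ over $O$, write
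\[K^\ell=K\otimes1,\qquad K'^r=1\otimes K'^\dagger,\qquad [K,K'](Y)=K^\ell YK'^r.\]

A \emph{lattice} is an $O$-module $\Lambda$ generated by finitely many homogeneous matrices over $O$. Since $O$ is a valuation ring, $\Lambda$ has a homogeneous basis $(K_a)$, which is linearly independent over ${}^*\C$.

\begin{definition}
A \emph{polarized operation} on $\Lambda$ is a map $\Phi=\sum C_{ab}[K_a,K_b]$ on block-diagonal matrices over $\mc R$. Here $C_{ab}\in\mc R$, and the sum runs over pairs with the same source and the same target. It is \emph{definite} if $C_{ba}=C_{ab}^*$ and the residue of $C$ is positive definite. A block-diagonal matrix $X$ is \emph{harmonic} if $\Phi^*(X):=\sum C_{ab}K_b^rXK_a^\ell$ equals $X$.
\end{definition}

The coefficients $C_{ab}$ are determined by $\Phi$ and the basis. To prove definiteness, it suffices to give such an expression using any finite homogeneous generating set of $\Lambda$, since a surjection carries a positive definite coefficient matrix to a positive definite one. Hence sums and compositions of definite operations are definite, on the sums and products of their lattices.

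\begin{lemma}\label{lem:polar}
Let $\Phi$ be definite on $\Lambda$. Suppose that certain one-dimensional $\Lambda$-invariant summands are designated \emph{terminal}, and that the following hold.
\begin{enumerate}[(a)]
\item There is a harmonic matrix $L$ over $\mc R$ with positive definite residue.
\item Every nonzero vector over ${}^*\C$ acquires a nonzero terminal component under some product, possibly empty, of elements of $\Lambda$.
\end{enumerate}
If $X$ is harmonic over the fraction field of $\mc R$ and its terminal entries lie in $\mc R$, then all its entries lie in $\mc R$.
\end{lemma}
\begin{proof}
We use induction on $\nu=\sum_c(\dim\mc H_c)^2$.

\emph{Normalization.} The entries of the $K_a$ generate a Noetherian ring. So the $O$-algebra generated by $\Lambda$ and the $p_c$ is spanned by products of length at most some $N$. Replace $\Phi$ by the average of $\Phi^0,\ldots,\Phi^N$, where $\Phi^0=\sum_c[p_c,p_c]$. The matrices $L$ and $X$ remain harmonic. We may thus assume that $\Lambda$ is an algebra containing the $p_c$. Let $\Lambda_0=\st\Lambda$. The residue of $\Phi$ has Kraus space $\Lambda_0$, and it is a channel for the inner product given by the residue of $L$.

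\emph{Case 1: $\Lambda_0$ is larger than the span of the $p_c$.} Decompose each $p_c$ into orthogonal primitive idempotents of $\Lambda_0$. For each isomorphism class of simple submodules of $\mc H$, select one of these idempotents that acts nontrivially on it. Call the selected idempotents $e_i$. They include the terminal projections.

We claim that $\sum_i(\operatorname{rank}e_i)^2<\nu$. Otherwise the $e_i$ are exactly the $p_c$, and every simple $\Lambda_0$-module is a submodule of $\mc H$. By Proposition~\ref{prop:channel}(c), $\Lambda_0$ is then semisimple. Its primitive idempotents $p_c$ belong to distinct simple modules, so they span it, a contradiction.

Lift each $e_i\in p_c\Lambda_0p_c$ to an element of $p_c\Lambda p_c$, and take its spectral projection for the eigenvalues infinitely close to $1$. This projection is a polynomial in the lift with coefficients in $O$. It is therefore an idempotent of $\Lambda$ lifting $e_i$. Factor it over $O$ as $\iota_iq_i$, with $q_i\iota_i=I$. We form a new graded space with one summand of dimension $\operatorname{rank}e_i$ for each $i$. For a small real $\kappa>0$, put
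\[E=\kappa\sum_{i,a}[q_iK_a,q_iK_a],\qquad \iota=\sum_i[\iota_i,\iota_i],\qquad\widetilde\Phi=\Phi-\iota E.\]
Then $\widetilde\Phi$ is definite on $\Lambda$. Every nonzero vector of $\mc H$ generates a module containing a simple submodule, so it is not killed by all the $e_i\Lambda_0$. Thus the residue of $\widetilde\Phi$ loses a fixed fraction of the trace of every state, and has spectral radius less than $1$.

By Cayley--Hamilton, $S=(1-\widetilde\Phi)^{-1}$ is a polynomial in $\widetilde\Phi$ over $\mc R$, and hence a polarized operation on $\Lambda$. Reduce the algebra of polarized operations modulo the maximal ideal of $\mc R$. The image $\phi$ of $\widetilde\Phi$ in this finite-dimensional algebra is annihilated by the residue of the characteristic polynomial of $\widetilde\Phi$. So the image of $S$ is the convergent series $\sum_{k\geq0}\phi^k$, whose terms have positive semidefinite coefficient matrices.

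It follows that $\Psi=ES\iota$ is definite on $\sum_{i,j}q_j\Lambda\iota_i$: its residue coefficient matrix dominates that of $E\iota$, which is positive definite. Harmonicity of $X$ gives
\[X=S^*E^*(\iota^*X).\]
Hence $\iota^*X$ is harmonic for $\Psi$, and so is $\iota^*L$. Conditions (a) and (b) hold for $\Psi$, and the terminal entries are unchanged. By induction, $\iota^*X$ has entries in $\mc R$. The displayed formula shows that $X$ does too.

\emph{Case 2: $\Lambda_0$ is spanned by the $p_c$.} If $\Lambda=\sum_cOp_c$, then (b) forces every summand to be terminal, and we are done. Otherwise, Smith normal form gives a homogeneous basis of $\Lambda$ consisting of the $p_c$ and elements $\varepsilon_jZ_j$. Here $0\neq\varepsilon_j\in\mathfrak m$, and the $p_c$ and $\st Z_j$ are linearly independent. Let $\varepsilon$ be an $\varepsilon_j$ of largest modulus, and put $\alpha=\varepsilon\otimes1$.

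Let $a_c$ be the coefficient of $[p_c,p_c]$ in $\Phi$. For $Z_j$ with source and target $c$, let $b_j$ be the coefficient of $[\varepsilon_jZ_j,p_c]$. Reduce the $c$-block of the equation $\Phi^*(L)=L$ modulo $\alpha^*$, and cancel the invertible block of $L$. We obtain
\[(a_c-1)I+\sum_jb_j(\varepsilon_j\otimes1)Z_j^\ell\equiv0\pmod{\alpha^*}.\]
The matrices here have independent residues, so $b_j(\varepsilon_j\otimes1)\equiv0$. Now $\varepsilon_j\otimes1$ is not a zero divisor modulo $\alpha^*$, because $(O\otimes_\C O/\bar\varepsilon O)[s]$ is free over the first factor $O$, and localization is exact. Therefore $\alpha^*$ divides $b_j$, and $\alpha$ divides $b_j^*$.

Every term of $\Phi$ other than the $a_c[p_c,p_c]$ is now divisible by $\alpha\alpha^*$. By $\Phi^*(L)=L$, so is $a_c-1$. Thus $\Phi=1+\alpha\alpha^*\Xi$, where $\Xi$ is a polarized operation on the lattice with basis $p_c$, $(\varepsilon_j/\varepsilon)Z_j$. The block of its coefficient matrix indexed by the $Z_j$ is the corresponding block for $\Phi$. By taking a Schur complement, we see that $1+\kappa\Xi$ is definite for small real $\kappa>0$. It has the same harmonic matrices as $\Phi$, and satisfies (b). The standard part of its lattice contains some $\st Z_j$, so after normalization Case 1 applies.
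\end{proof}

\subsection{Proof of the Stability Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Suppose the theorem fails. A sequence of counterexamples gives $\Phi\in{}^*\mc P$, a positive infinitesimal $\delta$, and a channel $\Phi'$ between $(1-\delta)\Phi$ and $(1+\delta)\Phi$, such that $\st X_\Phi\neq\st X_{\Phi'}$. Choose linearly independent homogeneous Kraus operators $K_a$ for $\Phi$. With respect to them, $\Phi'$ has coefficient matrix $I+\delta Y$, where $Y$ is Hermitian and $\lVert Y\rVert\leq1$.

Put $\mc E=\langle\widehat V\rangle$, which contains $I$. Since $K_a\in O\otimes\widehat V$, the $\mc R$-linear map
\[\tau(C)=\sum C_{ab}K_b^rK_a^\ell\]
takes values in $\mc R\otimes\mc E$. By compactness, $\st\Phi\in\mc P$, so the residue of $\tau$ is onto $\mc E$. By Nakayama's lemma, $\tau$ is onto. Choose a basis $E_j$ of $\mc E$ and matrices $C^{(j)}$ with $\tau(C^{(j)})=E_j$.

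Let $\mu_0,\mu_\delta:\mc R\to O$ send $x\otimes y$ to $xy$, and send $s$ to $0$ and to $\delta$, respectively. Both induce the residue map. Put $C'=I+\frac s2(Y\otimes1+1\otimes Y)$, and write $\tau(C')-I=\sum_jy_jE_j$. Since $\Phi$ and $\Phi'$ preserve trace, $\mu_0$ and $\mu_\delta$ both kill every $y_j$. Let $C$ be the Hermitian part of $C'-\sum_jy_jC^{(j)}$. Then
\[\tau(C)=I,\qquad\mu_0(C)=I,\qquad\mu_\delta(C)=I+\delta Y.\]
So $C$ defines a definite operation $\widehat\Phi$ for which $I$ is harmonic, and which specializes to both $\Phi$ and $\Phi'$.

Let $\Phi_\rej$ be the channel that fixes $\acc$ and sends every other summand to $\rej$. Choose an infinitesimal $t>0$ so small that mixing $\Phi$ or $\Phi'$ with $\Phi_\rej$, with weight $t$, changes its acceptance operator only infinitesimally. Replace $\widehat\Phi$ by $(1-\hat t)\widehat\Phi+\hat t\Phi_\rej$, where $\hat t=\sqrt t\otimes\sqrt t$. This is definite on the lattice obtained by adjoining $\sqrt t$ times the Kraus operators of $\Phi_\rej$. It satisfies both hypotheses of Lemma~\ref{lem:polar}, with $\acc$ and $\rej$ terminal.

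The linear system for a harmonic $X$ with terminal entries $1$ and $0$ is nonsingular under both $\mu_0$ and $\mu_\delta$. It therefore has a solution over the fraction field of $\mc R$. By the lemma, this solution is over $\mc R$. Then $\mu_0(X)$ and $\mu_\delta(X)$ are the acceptance operators of the two mixed channels, and they have the same standard part. This is a contradiction.
\end{proof}

\section{The Algebraic Group of a 2QCFA}\label{sec:group}

Throughout Sections~\ref{sec:group}--\ref{sec:lower}, fix a 2QCFA with $d$ quantum basis states that recognizes $W=W_G$ with error $\epsilon<1/2$. We often use the fact that any two strings occur as the prefix and the suffix of a string in $W$.

\subsection{Blocks and Their Channels}

We cut the tape into blocks, and observe the machine whenever it crosses a \emph{junction} between blocks. Let $J=J_\to\oplus J_\leftarrow$ be the graded space with a summand $\C^d$ for each nonhalting classical state and each direction of crossing. We also place one-dimensional summands $\acc$ and $\rej$ in $J_\to$. A machine that halts inside a block is regarded as moving right from then on, in one of these two states. Running forever inside a block is treated as rejection.

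A block $w$ thus defines a channel $T_w$ on $J$, from the state on entry to the state on exit. The direction determines the end at which each of these occurs. The channel has two transmitting and two reflecting parts, with Kraus spaces
\[t(w):J_\to\to J_\to,\qquad t'(w):J_\leftarrow\to J_\leftarrow,\qquad r(w):J_\to\to J_\leftarrow,\qquad r'(w):J_\leftarrow\to J_\to.\]
Given a row of blocks, the \emph{interior operation} describes one step from interior junctions to interior junctions. The row is \emph{trap-free} if this operation has spectral radius less than $1$. Equivalently, no stationary state is supported on the interior junctions. This property depends only on the Kraus spaces of the blocks. The channel of a trap-free row is a sum over paths, and is a rational function of the channels of its blocks.

\begin{lemma}\label{lem:blocks}
There are a string $z_0\in W$, a finite set $\Sigma_1$ of strings that generates $G$ as a semigroup, and modified channels $T_a$, for $a\in\Sigma_1$, with the following properties.
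\begin{enumerate}[(a)]
\item Every row $w\in\Sigma_1^+$ is trap-free. Placing its channel $T_w$ between the \emph{end blocks} $\#_Lz_0$ and $z_0\#_R$ gives the original acceptance probability of $z_0wz_0$.
\item The spaces $r=r(w)$ and $r'=r'(w)$ do not depend on $w\in\Sigma_1^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z_w\subseteq J_\to$ be the subspace of states from which the machine, entering $w$ from the left, never leaves at the right end without having halted. This space can only grow when $w$ is extended to the right. Define $Z'_w$ symmetrically. Choose $z_0\in W$ for which both have maximal dimension, and let $\Sigma_0=\{z_0\sigma z_0:\sigma\in\Sigma\}$.

Let $J_0$ be the subspace of states from which the machine, started at the middle of $z_0z_0$, neither halts nor leaves this string. Modify each $T_a$, $a\in\Sigma_0$, by first measuring $\{J_0,J_0^\perp\}$ and rejecting on $J_0$. At every junction, the positive operator for acceptance within $n$ steps vanishes on $J_0$. By induction on $n$, the modification changes none of these operators.

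Suppose a row $a_1\cdots a_m$ over $\Sigma_0$ has a stationary state on its interior junctions. This state is supported in $J_0^\perp$, so it evolves as in the original machine. Let $j$ be its rightmost junction, between $a_j$ and $a_{j+1}$. Its right-moving part at junction $j-1$ lies in $Z_{a_ja_{j+1}}=Z_{a_j}$. So no probability flows from $j-1$ to $j$, and by stationarity none flows back. The part at $j$ is therefore stationary by itself, and is supported in $Z_{a_{j+1}}\oplus Z'_{a_j}=Z_{z_0}\oplus Z'_{z_0}$. Hence it lies in $J_0$, a contradiction.

For the modified channels, $r(w)$ grows under extension to the right, and $r'(w)$ under extension to the left. Choose $z_1\in\Sigma_0^+\cap W$ maximizing both dimensions, and let $\Sigma_1=\{z_1az_1:a\in\Sigma_0\}$.
\end{proof}

From now on, a \emph{word} is an element of $\Sigma_1^+$. Let $\mc L$ be the algebra generated by $r$, $r'$, and the $p_c$. It is spanned by the operators of paths that return to their starting junction. Put
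\[B(w)=\mc L\,t(w)\mc L,\qquad B'(w)=\mc L\,t'(w)\mc L.\]
Decomposing paths at the middle junction gives $t(uv)=t(v)\mc L\,t(u)$. A path that crosses $w$ and then crosses back is a reflection from a longer word. Therefore
\begin{equation}\label{eq:B}
B(uv)=B(v)B(u),\qquad B'(uv)=B'(u)B'(v),\qquad B'(w)B(w)+B(w)B'(w)\subseteq\mc L.
\end{equation}

\subsection{A Linear Representation}

\begin{lemma}\label{lem:rho}
There is a homomorphism $\rho$ from $\Sigma_1^+$ to a semigroup of real matrices such that the following are linear functions of $\rho(w)$: a real number $\Delta(w)\neq0$; the map $\Delta(w)T_w$; and operations with Kraus spaces $B(w)$ and $B'(w)$.
\end{lemma}
\begin{proof}
Let $N_w$ be the real matrix of the interior operation of $w$, and put $\Delta(w)=\det(I-N_w)$. The matrix $I-N_w$ is block tridiagonal, and each block depends on at most two adjacent letters. By Cramer's rule, each entry of $\Delta(w)T_w$ is a linear combination of $\Delta(w)$ and cofactors at the first and last interior junctions. The coefficients depend only on the first and last letters.

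In the permutation expansion of any of these determinants, nonzero terms match rows only to columns at the same or an adjacent junction. A one-way weighted automaton computes the expansion, including signs, by remembering which of the boundedly many nearby rows and columns have been used. Take the direct sum of the matrix representations of these automata.

Finally, choose for each letter $a$ operations with Kraus spaces $B(a)$ and $B'(a)$. By \eqref{eq:B}, their compositions have the required Kraus spaces. Adjoin their matrices to the direct sum, transposing those for $B$ to correct the order.
\end{proof}

Choose a word $v\in W$ for which $\rho(v)$ has the least rank attained by any word. All matrices in $\rho(v\Sigma_1^+v)$ have the same image and the same kernel, and these subspaces are complementary. We may therefore regard these matrices as invertible maps on the image. Let $H$ be the Zariski identity component of their Zariski closure, and let $\mc W$ be the semigroup of words in $v\Sigma_1^+v$ that map into $H$. We write $w$ for $\rho(w)$ when no confusion can arise. The semigroup $\mc W$ is Zariski dense in $H$, and $T$ extends to a rational function $T(h)$ on $H$, which is regular where $\Delta(h)\neq0$.

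The image $G_0$ of $\mc W$ in $G$ is a subgroup of finite index. Indeed, let $m$ be the number of components of the Zariski closure. If $w\in\mc W$ and $w'\in v\Sigma_1^+v$ satisfy $ww'\in W$, then $w'(ww')^{m-1}$ lies in $\mc W$ and represents the inverse of $w$. Also, $m$ fixed words suffice to multiply every word of $v\Sigma_1^+v$ into $\mc W$.

Let $H_1$ be the Zariski closure of $\mc W\cap W$. If $w,w'\in\mc W$ and $ww'\in W$, then $wH_1w'\subseteq H_1$ and $ww'\in H_1$. Thus $H_1$ is normal in $H$, and $\rho$ induces a homomorphism $G_0\to H/H_1$. To \emph{shrink} $\mc W$ is to replace it by $u\mc Wu$ for some $u\in\mc W\cap W$. This changes none of $G_0$, $H$, and $H_1$.

\begin{lemma}\label{lem:extend}
After shrinking $\mc W$, the maps $B,B'$ extend from $\mc W$ to maps from $H$ to $\mc L$-bimodules that satisfy \eqref{eq:B} on all of $H$. Locally on $H$, each is spanned by finitely many regular functions.
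\end{lemma}
\begin{proof}
We treat $B$; the case of $B'$ is symmetric. The operation in Lemma~\ref{lem:rho} extends linearly to $H$. Let $b(h)$ be the column space of its Choi matrix. This space varies regularly where its dimension is maximal. By density of words, $b(hk)=b(k)b(h)$ for generic $(h,k)$.

For arbitrary $h$, define $\widetilde B(h)=b(k)b(hk^{-1})$, with $k$ generic. This is independent of $k$, since for generic $(k,l)$,
\[b(k)b(hk^{-1})=b(l)b(kl^{-1})b(hk^{-1})=b(l)b(hl^{-1}).\]
Similarly,
\[\widetilde B(h')\widetilde B(h)=b(k)b(h'k^{-1})b(l)b(hl^{-1})=b(k)b(hh'k^{-1})=\widetilde B(hh').\]
Generically $\widetilde B=b$. Near any given point we may therefore write $\widetilde B(h)=b(k)b(hk^{-1})$ with $k$ fixed, which gives local spanning functions.

For a fixed $y\in\mc W$, density of words gives $B(y)\widetilde B(h)=\widetilde B(hy)$ and $\widetilde B(h)B(y)=\widetilde B(yh)$ for generic $h$. These identities follow for every $h$, by writing it as a product of two generic elements. In particular $\widetilde B(h)$ is an $\mc L$-bimodule. They also show that $B(w)=\widetilde B(w)$ whenever $w$ is a product of words of $\mc W$, one of which is generic. We shrink so that every word has this form. The inclusion in \eqref{eq:B} is a Zariski closed condition, so it holds on all of $H$.
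\end{proof}

\subsection{The Part of the Group Stored in the Register}

Put $B^-(h)=B'(h^{-1})$. By \eqref{eq:B},
\[B^-(k)B(h)=B^-(k)B(k^{-1})B(hk)\subseteq B(hk),\qquad B^-(k)B(h)=B^-(hk)B^-(h^{-1})B(h)\subseteq B^-(hk).\]
Likewise $B(k)B^-(h)\subseteq B(hk)\cap B^-(hk)$. So the spaces $\mc C(h)=B(h)+B^-(h)$ satisfy
\begin{equation}\label{eq:C}
\mc C(k)\mc C(h)=\mc C(hk),\qquad \mc C(k)B(h)=B(k)\mc C(h)=B(hk),\qquad \mc C(k)B^-(h)=B^-(k)\mc C(h)=B^-(hk).
\end{equation}
Let $A=\mc C(1)$, which is an algebra with $A^2=A$. Define
\[H_2=\{n\in H:\mc C(n)=A\}.\]
This is a normal subgroup. It is Zariski closed, being defined by $\mc C(n^{\pm1})\subseteq A$. By \eqref{eq:C}, inserting an element of $H_2$ anywhere in a product changes neither $B$ nor $B'$.

The next lemma is the only place where the dimension $d$ is used.

\begin{lemma}\label{lem:subq}
The Lie algebra $\Lie(H)/\Lie(H_2)$ is a subquotient of $\mathfrak{gl}_d(\C)^k$ for some $k$.
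\end{lemma}
\begin{proof}
The algebra $A$ is graded. Write the identity of $A/\operatorname{rad}A$ as the sum of its diagonal blocks, and lift each to an idempotent $e_c\in p_cAp_c$. Put $e=\sum_ce_c$. The quotient $A/AeA$ is nilpotent and equal to its square, so $A=AeA$. Hence the spaces $\mc C_e(h)=e\mc C(h)e$ satisfy $\mc C_e(k)\mc C_e(h)=\mc C_e(hk)$, and $\mc C(h)=A\mc C_e(h)A$.

For $h$ near $1$, the local spanning functions give an element of $\mc C_e(h)$ near $e$. Its block-diagonal part $\beta(h)$ also belongs to $\mc C_e(h)$, depends continuously on $h$, and is invertible on $eJ$. Both $\beta(h)\beta(h^{-1})$ and $\beta(h^{-1})\beta(h)$ are units of $eAe$. Since multiplication by $\beta(h^{-1})$ on either side maps $\mc C_e(h)$ into $eAe$, we obtain
\[\mc C_e(h)=eAe\,\beta(h)=\beta(h)\,eAe.\]
Let $N$ be the normalizer of $eAe$ in $\prod_c\GL(e_cJ)$, and let $N_0=N\cap eAe$. Then $h\mapsto\beta(h)^{-1}N_0$ is a continuous local homomorphism into $N/N_0$, whose kernel is locally $H_2$. Each $e_cJ$ has dimension at most $d$. Differentiating proves the lemma.
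\end{proof}

\begin{lemma}\label{lem:slot}
There is a word $x\in\mc W$ with the following property. For every $\delta>0$ and all $n\in H_2$ sufficiently close to $1$, the map $T(xn)$ is a channel and $(1-\delta)T_x\leq T(xn)\leq(1+\delta)T_x$.
\end{lemma}
\begin{proof}
Fix $u\in\mc W$. For words $h\in u\mc Wu$, the Kraus space of $T(h)$ is
\[V(h)=r+r'+t(u)B(u^{-1}hu^{-1})t(u)+t'(u)B'(u^{-1}hu^{-1})t'(u).\]
Consider the Zariski open set on which $\Delta\neq0$ and $V(h)$ has maximal dimension. By density, on this set $T(h)$ preserves trace and has a Hermitian Choi matrix supported in $V(h)$. Choose $x\in u\mc Wu$ in this set. For $n\in H_2$ we have $V(xn)=V(x)$, and the Choi matrix of $T_x$ is positive definite on $V(x)$. The claim follows by continuity.
\end{proof}

\section{Long Blocks}\label{sec:long}

The family of all channels $T_w$ need not satisfy the hypothesis of Theorem~\ref{thm:stab}: a block can rotate a qubit without disturbing it, through an angle that depends on $w$. We show that such rotations, recorded by an element of a compact group, are the only obstruction.

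\begin{proposition}\label{prop:long}
After shrinking $\mc W$, there are a compact Lie group $\mc T$ and a homomorphism $\gamma:H\to\mc T$, trivial on $H_2$, under which closed subgroups have Zariski closed preimages. For each $\theta\in\mc T$ there are a graded space $\widehat V_\theta$ and a compact set $\mc P_\theta$ of channels on $J$, depending semialgebraically on $\theta$, such that:
\begin{enumerate}[(a)]
\item every $T\in\mc P_\theta$ satisfies $V_T\subseteq\widehat V_\theta$ and $\langle V_T\rangle=\langle\widehat V_\theta\rangle$;
\item $T_w\in\mc P_{\gamma(w)}$ for every $w\in\mc W$.
\end{enumerate}
\end{proposition}

We first choose a word that reveals as much as possible to the environment. For words $u,v$, the \emph{exit channel} of $u|v$ starts at the middle junction and stops when the head leaves $uv$. Its pair space contains $K'^\dagger K$ whenever $K,K'$ are the operators of two paths within $u|v$, from the middle to the same junction. To see this, stop the process with probability $1/2$ at each step, and apply Lemma~\ref{lem:pairs}. The same statement holds for paths that enter a block at one end.

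The pair space of $u|v$ grows when the words are extended outward. So we can choose $z\in\mc W\cap W$ such that the pair space $\mc F$ of $z|z$ has the largest possible dimension. For $w\in\mc W$, considering $z|zwz$ gives $B(zw)^\dagger B(zw)\subseteq\mc F$. By density, $B(h)^\dagger B(h)\subseteq\mc F$ for every $h\in H$, and likewise for $B'$. In particular $\mc F=B(z)^\dagger B(z)+B'(z)^\dagger B'(z)$. Now \eqref{eq:C} gives
\begin{equation}\label{eq:F}
I\in\mc F,\qquad\mc C(h)^\dagger\mc F\,\mc C(h)\subseteq\mc F\quad\text{for all }h\in H.
\end{equation}

Let $R$ be the sum of the minimal nonzero $A$-invariant subspaces of $J$, and let $\Pi$ be the orthogonal projection onto $R$. We identify operators on $R$ with operators $Y=\Pi Y\Pi$ on $J$.

\begin{lemma}\label{lem:R}
The following statements hold.
\begin{enumerate}[(a)]
\item Each $\mc C(h)$ preserves $R$, and $\mc C(h)|_R=(A|_R)g(h)$ for an invertible operator $g(h)$ on $R$.
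\item The operation induced by $T_z$ on $J/R$ has spectral radius less than $1$.
\item The space $\mc B=\Pi\mc F\Pi$ is a $*$-algebra containing $A|_R$. There is a unitary $U$ on $R$ such that $\mc C(z^j)|_R\subseteq U^j\mc B$ for every $j\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The head leaves $z|z$ with probability one. So no nonzero vector is killed by both $B(z)$ and $B'(z)$, and by \eqref{eq:C} none is killed by $A$. Thus each minimal $A$-invariant subspace $S$ satisfies $AS=S$. If $S'\subseteq\mc C(h)S$ is another, then $\mc C(h^{-1})S'$ is a nonzero submodule of $S$, whence $S'=\mc C(h)S$. Therefore $\mc C(h)$ preserves $R$.

By Wedderburn's theorem, $R=\bigoplus_iR_i$, where $R_i=\C^{n_i}\otimes\C^{m_i}$ and $A|_R=\bigoplus_iM_{n_i}\otimes I$. We do not yet assume that this decomposition respects the inner product. The map $\mc I\mapsto\mc C(h)\mc I\,\mc C(h^{-1})$ permutes the minimal ideals of $A|_R$, so $\mc C(h)$ permutes the $R_i$. The $h$ inducing the trivial permutation form a Zariski closed subgroup of finite index, which must be $H$. As an $A$-bimodule, $\mc C(h)|_R$ consequently has the form $\bigoplus_iM_{n_i}\otimes S_i(h)$. The relation $S_i(h)S_i(h^{-1})=\C I$ forces $S_i(h)$ to be spanned by one invertible matrix $g_i(h)$. This proves (a).

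Let $\mc A$ be the algebra generated by the $p_c$ and the Kraus operators of $T_z$. It contains $B(z^j)$ and $B'(z^j)$ for $j\geq1$. Containment in $\mc A$ is a Zariski closed condition, so $\mc A$ contains $\mc C(z^j)$ for all $j\in\Z$, and in particular contains $A$. Also $\mc L|_R\subseteq A|_R$. Hence $\mc A$ acts on $R_i$ as $M_{n_i}\otimes\C[g_i(z)]$.

Every simple $\mc A$-submodule of $J$ meets $R$, and so lies in $R$. Every composition factor of $R$ is isomorphic to a submodule $\C^{n_i}\otimes\xi$, with $\xi$ an eigenvector of $g_i(z)$. By Proposition~\ref{prop:channel}(c), $R$ is exactly the sum of the simple $\mc A$-submodules. This proves (b).

By Proposition~\ref{prop:channel}(a), $\mc A|_R$ is a $*$-algebra. So $g_i(z)$ is diagonalizable. Writing $E_{i,\mu}$ for its eigenspaces, the spaces $\C^{n_i}\otimes E_{i,\mu}$ are mutually orthogonal, and each carries a tensor product inner product. On $\C^{n_i}\otimes E_{i,\mu}$, the Kraus operators of $T_z$ are fixed matrices in $M_{n_i}$ multiplied by $1$, $\mu$, or $\mu^{-1}$. The resulting operation on $\C^{n_i}$ thus depends only on $|\mu|$. By Proposition~\ref{prop:channel}(a), it preserves trace for only one inner product, up to scale.

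Group the eigenspaces according to $\alpha=(i,|\mu|)$. We obtain an orthogonal decomposition $R=\bigoplus_\alpha\C^{n_i}\otimes E_\alpha$, with product inner products, in which $g_i(z)$ is $|\mu|$ times a unitary on $E_\alpha$. Let $U$ be the direct sum of these unitaries, and let $\mc B_0=\bigoplus_\alpha M_{n_i}\otimes I$. Then $\mc C(z^j)|_R\subseteq U^j\mc B_0$, which gives $\Pi\mc F\Pi\subseteq\mc B_0$. Conversely, for each $i$, each $Y\in M_{n_i}$, and each $j\in\Z$, equation \eqref{eq:F} shows that $\Pi\mc F\Pi$ contains $\bigoplus_{|\mu|}|\mu|^{2j}Y\otimes I$. A Vandermonde argument separates the summands. Hence $\mc B=\mc B_0$.
\end{proof}

\begin{lemma}\label{lem:decoder}
There is a space $\mc D$ of operators on $J$ with range in $R$, such that
\[\mc B\mc D=\mc D,\qquad\mc Dp_c\subseteq\mc D,\qquad\mc D^\dagger\mc D=\mc F,\qquad\Pi\mc F\subseteq\mc D.\]
\end{lemma}
\begin{proof}
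Run the machine from a junction on the two-way infinite tape of copies of $z$. Let $E_N$ be the positive operator giving the probability of ever moving $N$ copies to the right, and let $E=\lim_NE_N$. Then $0\leq E\leq I$ and $T_z^*(E)=E$. Hence the orthogonal subspaces $\ker E$ and $\ker(I-E)$ are invariant under the algebra $\mc A$ of the preceding proof.

Let $\Omega_+$ and $\Omega_-$ be the parts of the exit channel of $z^{N'}|z^N$ that leave on the right and on the left. We have $\Omega_+^*(I-E)\leq E_N-E$. For fixed $N$, we also have $\Omega_-^*(E)\to0$ as $N'\to\infty$: it is bounded by the probability of reaching $N$, but only after reaching $-N'$.

Let $N\to\infty$ with $U^N\to I$, and let $N'\to\infty$ sufficiently quickly, with $U^{N'}\to I$. Pass to a subsequence on which Kraus operators for $\Omega_\pm$ converge. Let $V_\pm$ be the Kraus spaces of the limits. They have the following properties.
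\begin{enumerate}[(1)]
\item Their ranges lie in $R$, by Lemma~\ref{lem:R}(b), because exit requires at least $\min(N,N')$ applications of $T_z$.
\item Their ranges lie in $\ker(I-E)$ and $\ker E$, respectively. As $\mc F\subseteq\mc A^\dagger\mc A$, this gives $V_+^\dagger\mc FV_-=0$.
\item They are spanned by limits of elements of $\mc C(z^N)$ and $\mc C(z^{-N'})$, respectively. So $V_\pm^\dagger\mc FV_\pm\subseteq\mc F$ by \eqref{eq:F}, and $V_\pm\Pi\subseteq\mc B$ by Lemma~\ref{lem:R}(c).
\item The limiting channel factors through the exit channel of $z|z$. So $\mc F\subseteq V_+^\dagger V_++V_-^\dagger V_-$.
\end{enumerate}
Put $V=V_++V_-$ and $\mc D=\mc BV$. Properties (1)--(4) give $\mc D^\dagger\mc D=V^\dagger\mc BV=V^\dagger\mc FV=\mc F$. Finally, $\Pi\mc F=(V\Pi)^\dagger\mc BV\subseteq\mc D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Fix $h\in H$ and write $g=g(h)$. By \eqref{eq:F}, $g^\dagger\mc Bg\subseteq\mc B$. In particular $g^\dagger g\in\mc B$, so the unitary part $U_h$ of the polar decomposition of $g$ normalizes $\mc B$. Moreover,
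\[U_h\mc B=\mc B\,\mc C(h)|_R.\]
Let $\mc T$ be the unitary normalizer of $\mc B$ modulo the unitary group of $\mc B$, and let $\gamma(h)$ be the class of $U_h^{-1}$. By \eqref{eq:C}, this is a homomorphism, trivial on $H_2$. The displayed subspace has constant dimension and is locally spanned by regular functions. It thus defines a regular map to a Grassmannian, in which orbits of closed subgroups of $\mc T$ are Zariski closed. This proves the assertion about preimages.

We claim that $\mc D\mc C(h)\subseteq U_h\mc D$. Since $\Pi\in\Pi\mc F\subseteq\mc D$, there is an $X\in\mc D\mc C(h)$ with $X\Pi=U_h$. For every $Y\in\mc D\mc C(h)$, equation \eqref{eq:F} gives $X^\dagger Y\in\mc F$. Hence $U_h^\dagger Y=\Pi X^\dagger Y\in\mc D$, as claimed.

For $\theta\in\mc T$, define the graded space $\mc V_\theta=\{K\in\End(J):\theta\mc DK\subseteq\mc D\}$. We have just shown that $\mc C(h)\subseteq\mc V_{\gamma(h)}$. As $I\in\mc D^\dagger\mc D$, we also have
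\begin{equation}\label{eq:V}
\mc V_\theta^\dagger\mc V_\theta\subseteq(\mc D\mc V_\theta)^\dagger(\mc D\mc V_\theta)\subseteq\mc F.
\end{equation}
Let $p_\to$ and $p_\leftarrow$ be the projections onto $J_\to$ and $J_\leftarrow$, and put
\[\widehat V_\theta=r+r'+p_\to\mc V_\theta\,\mc C(z^{-2})\,t(z^2)+p_\leftarrow\mc V_{\theta^{-1}}\mc C(z^2)\,t'(z^2).\]
Let $\mc P_\theta$ consist of the channels with Kraus space in $\widehat V_\theta$ whose restrictions to $J_\to$ and to $J_\leftarrow$ factor through the corresponding restrictions of $T_{z^4}$. This set is compact and depends semialgebraically on $\theta$.

By \eqref{eq:F} and \eqref{eq:V}, the part of $\langle\widehat V_\theta\rangle$ on $J_\to$ lies in $r^\dagger r+t(z^2)^\dagger\mc Ft(z^2)$. This space is spanned by pairs of paths that enter $z^4$ from the left and end at a common junction. It therefore lies in the pair space of $T_{z^4}$ on $J_\to$, and hence in that of every $T\in\mc P_\theta$. The same holds on $J_\leftarrow$, which proves (a).

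Now shrink $\mc W$ by $z^4$. For $w\in\mc W$, the required factorizations hold because $w$ begins and ends with $z^4$. Also
\[t(w)\subseteq\mc C(z^{-2}w)\,t(z^2)=\mc C(w)\mc C(z^{-2})\,t(z^2),\qquad t'(w)\subseteq\mc C(w^{-1})\mc C(z^2)\,t'(z^2).\]
This proves (b).
\end{proof}

\section{Lower Bounds for the Word Problem}\label{sec:lower}

Let $H_1^\circ$ be the Zariski identity component of $H_1$. Let $\Gamma$ be the semigroup of words in $\mc W\cap W$ that map into $H_1^\circ$; it is Zariski dense there. Let $\mc T_1$ be the closure of $\gamma(\Gamma)$, a compact group. By Proposition~\ref{prop:long}, $\gamma(H_1^\circ)\subseteq\mc T_1$.

\subsection{Recurrence}

We first show that every element of $H_1^\circ$, whether or not it comes from a word, behaves like an accepted word in a suitable context. For a channel $T$ on $J$, let $p(T)$ be the acceptance probability when $T$ is placed between the end blocks.

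\begin{lemma}\label{lem:rational}
There are real polynomial functions $f_0\geq0$ and $f_1$ on $H_1^\circ$, with $f_0\not\equiv0$, such that $f_1$ vanishes wherever $f_0$ does, and the following holds. If $f_0(h)\neq0$, then $\Delta(h)\neq0$; if in addition $T(h)$ is a channel, then $p(T(h))=f_1(h)/f_0(h)$.
\end{lemma}
\begin{proof}
Modify the end blocks to reject any nonhalted state on entry with probability $t$. The acceptance probability $p_t(T)$ is then a rational function of $t$ and $T$, whose denominator is nonzero for channels $T$ and $0<t<1$. It tends to $p(T)$ as $t\to0$. Substitute $T(h)$ and clear powers of $\Delta$, to write it as $\sum_jt^ja_j(h)/\sum_jt^jb_j(h)$.

Let $m$ be least such that $b_m$ is not identically zero on $H_1^\circ$. Suppose that $\Delta(h)b_m(h)\neq0$ and that $T(h)$ is a channel. Since $p_t$ is bounded, its limit is $a_m(h)/b_m(h)$. Take $f_0=\Delta^2b_m^2$ and $f_1=\Delta^2b_ma_m$.
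\end{proof}

In particular, $(1-\epsilon)f_0\leq f_1\leq f_0$ on $\Gamma$.

\begin{lemma}\label{lem:recur}
Let $h\in H_1^\circ$, let $\eta>0$, and let $\mc O_1,\mc O_2\subseteq\mc T_1$ be nonempty open sets. There are $w_1,w_2\in\Gamma$ with $\gamma(w_i)\in\mc O_i$ such that $f_0(w_1hw_2)\neq0$ and $(f_1/f_0)(w_1hw_2)\geq1-\epsilon-\eta$.
\end{lemma}
\begin{proof}
The two-sided translates of $f_0$ and $f_1$ span a finite-dimensional real space. Its dual carries left and right actions of $H_1^\circ$, and contains a nonzero evaluation functional $[k]$ for each $k\in H_1^\circ$. Let $X$ be the Euclidean closure of $\{\lambda[w]:\lambda\in\R,\ w\in\Gamma\}$.

Among the right submodules generated by a nonzero element of $X$, choose one, $Y$, of least dimension. Every nonzero element of $X\cap Y$ generates $Y$, and $X\cap Y$ spans $Y$. Let $\mc S$ be the Euclidean closure of $\R\Gamma$ in $\End(Y)$, acting on the right. Choose a nonzero $P\in\mc S$ of least rank, and put $E=YP$. The cone $X\cap Y$ is invariant under $\mc S$, so $X\cap E$ contains a nonzero vector $e$.

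Let $\mc K$ be the closure of $\{(sP)|_E:s\in\mc S\}$. This is a closed cone in $\End(E)$, closed under multiplication. It is nonzero, since $e$ generates $Y$. For $L\in\mc K$ we have $PL\in\mc S$, so every nonzero $L\in\mc K$ is invertible, by minimality of rank. The elements of $\mc K$ with determinant $\pm1$ therefore form a compact semigroup of invertible matrices, which is a compact group. Thus $\mc K$ is Zariski closed. By density, $(kP)|_E\in\mc K$ for every $k\in H_1^\circ$.

The vector $eh$ generates $Y$, so $ehwP\neq0$ for some $w\in\Gamma$. The map $(hwP)|_E$ is then invertible, and its inverse lies in $\mc K$. It follows that $e$ is a limit of multiples of vectors $ehw''$, with $w''\in\Gamma$. Since $e\in X$, there are $w'_j,w''_j\in\Gamma$ and real $\lambda_j$ with
\[\lambda_j[w'_jhw''_j]\longrightarrow e.\]
We may assume that $\gamma(w'_j)\to\theta'$ and $\gamma(w''_j)\to\theta''$.

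The set of $c_1\in\Gamma$ with $\gamma(c_1)\theta'\in\mc O_1$ is Zariski dense in $H_1^\circ$. Indeed, by compactness of $\mc T_1$, finitely many of its translates cover $\Gamma$. The same holds for the set of $c_2\in\Gamma$ with $\theta''\gamma(c_2)\in\mc O_2$. As $e\neq0$, we can choose such $c_1,c_2$ so that $c_1ec_2$ does not vanish on both $f_0$ and $f_1$. Because $c_1ec_2\in X$, its value on $f_0$ is nonzero, and the ratio of its two values lies in $[1-\epsilon,1]$. Take $w_1=c_1w'_j$ and $w_2=w''_jc_2$, for large $j$.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proposition}\label{prop:discrete}
There is a neighborhood $\mc U$ of $1$ in $H_2$ such that, if $u\in\mc W$, $n\in\mc U$, and $\rho(u)n\in H_1$, then $u\in W$.
\end{proposition}
\begin{proof}
Put $\eta=(1-2\epsilon)/3$, and take $x$ from Lemma~\ref{lem:slot}. For $\theta_1\in\mc T_1\gamma(x)^{-1}$ and $\theta_2\in\mc T_1$, consider a row of five blocks: the left end block, some $T_1\in\mc P_{\theta_1}$, the channel $T_x$, some $T_2\in\mc P_{\theta_2}$, and the right end block. One step of this system is an absorbing channel on $J^{\oplus4}\oplus\acc\oplus\rej$. Each summand of $J^{\oplus4}$ is an input to exactly one block, so the spaces $\langle V\rangle$ split according to blocks.

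By Proposition~\ref{prop:long}(a), Theorem~\ref{thm:stab} applies to this compact family. Hence there is a $\delta>0$ such that replacing $T_x$ by any channel between $(1-\delta)T_x$ and $(1+\delta)T_x$ changes the acceptance probability by at most $\eta$.

This $\delta$ depends on $(\theta_1,\theta_2)$. For each positive integer $m$, the set of parameters for which $\delta=1/m$ works is semialgebraic. Here we use the Tarski--Seidenberg theorem, and the fact that $X_\Phi$ is the least positive fixed point of $\Phi^*$ dominating $p_\acc$. These sets cover a compact manifold. By the Baire category theorem, one is somewhere dense, and being semialgebraic it has nonempty interior. We obtain a single $\delta$ that works on a nonempty open set $\mc O'_1\times\mc O_2$. Let $\mc U$ be the neighborhood given by Lemma~\ref{lem:slot} for this $\delta$.

Now suppose that $n\in\mc U$ and $\rho(u)n\in H_1$. Choose $\bar x\in\mc W$ with $\bar xx\in W$. Since $H_1$ is normal and $\mc W\cap W$ meets each of its components, there is a $c\in\mc W\cap W$ such that $u'=cu\bar x$ satisfies
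\[h:=\rho(u'x)n\in H_1^\circ.\]
As $\gamma(n)=1$, we have $\gamma(u')\in\mc T_1\gamma(x)^{-1}$. Apply Lemma~\ref{lem:recur} to $h$, with $\mc O_1=\mc O'_1\gamma(u')^{-1}$, to obtain $w_1$ and $w_2$.

The row of channels $T_{w_1u'},T(xn),T_{w_2}$ has the same Kraus spaces as the row $T_{w_1u'},T_x,T_{w_2}$, so it is trap-free. Its channel is $T(w_1hw_2)$. Indeed, the corresponding identity is rational in the middle element, holds when that element is a word, and has both sides regular at $xn$. By Lemma~\ref{lem:rational}, this row is accepted with probability at least $1-\epsilon-\eta$.

By Proposition~\ref{prop:long}(b), $T_{w_1u'}$ and $T_{w_2}$ belong to families with parameters in $\mc O'_1\times\mc O_2$. So the actual input $z_0w_1u'xw_2z_0$ is accepted with probability at least $1-\epsilon-2\eta>\epsilon$. It therefore belongs to $W$. This input represents the same element of $G$ as $u$.
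\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $Q$ be the group of real points of the algebraic quotient of $H$ by $H_1$, and let $Q_2$ be the Zariski closure of the image of $H_2$. The map $G_0\to Q$ has Zariski dense image. It is injective, by Proposition~\ref{prop:discrete} with $n=1$. The Lie algebra $\Lie(Q)/\Lie(Q_2)$ is a quotient of $\Lie(H)/\Lie(H_2)$, so Lemma~\ref{lem:subq} gives (i). The image of $\mc U^{-1}$ is a neighborhood of $1$ in $Q_2$. By Proposition~\ref{prop:discrete}, it contains no other element of $G_0$, which gives (ii).
\end{proof}

We use the following form of Margulis superrigidity \cite[Chapter VIII, Theorem B]{Margulis}. For $G$ and $\mathbf G$ as in Theorem~\ref{thm:exact}, every homomorphism from a finite-index subgroup of $G$ to $\GL_m(\R)$ agrees, on a further finite-index subgroup, with a morphism $\mathbf G\to\GL_m$ defined over $\R$. We also use the standard facts that $G$ is finitely generated, infinite, residually finite, and Zariski dense in $\mathbf G$.

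\begin{proof}[Proof of Theorem~\ref{thm:exact}]
A representation of dimension $d_0$ can be defined over $\Qb$. It preserves a positive definite Hermitian form, because $\mathbf G(\R)$ is compact. Invariance under $G$ is a system of linear equations with real algebraic coefficients, so the form can be chosen to have algebraic entries. Gram--Schmidt orthogonalization gives a homomorphism $G\to\PU(d_0,\Qb)$ with finite kernel. It is injective on a finite-index subgroup, and Proposition~\ref{prop:upper} gives the upper bound.

Suppose that $W_G\in\mathsf{B2QCFA}(d)$, and apply Theorem~\ref{thm:structure}. By superrigidity, the identity component of $Q$ is a nontrivial image of $\mathbf G(\R)$. Thus $Q$ is compact, and its Lie algebra $\mathfrak g=\Lie(\mathbf G(\R))$ is simple. The normal subgroup $Q_2$ is therefore finite or of finite index. In the second case, $G_0\cap Q_2$ would be an infinite discrete subgroup of a compact group, which is impossible.

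So $\mathfrak g$ is a subquotient of $\mathfrak{gl}_d(\C)^k$. By Levi's theorem it is a subalgebra, and it projects nontrivially to some factor. This gives a nontrivial $d$-dimensional representation of $\mathfrak g\otimes\C$, and hence of the simply connected group $\mathbf G(\C)$. Therefore $d\geq d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
Let $\mathbf G$ be the special unitary group of the form $\sum_{j=1}^{d+1}|x_j|^2$ over $\mathbb Q(i)$, and let $S=\{5,13\}$. Both primes split in $\mathbb Q(i)$, so $\mathbf G(\mathbb Q_p)\cong\SL_{d+1}(\mathbb Q_p)$ for $p\in S$. The sum of the ranks is $2d\geq2$. Moreover, $\mathbf G(\R)=\SU(d+1)$ and $d_0=d+1$. Apply Theorem~\ref{thm:exact}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Quantum Memory and Running Time}

The groups in Theorem~\ref{thm:exact} have exponential growth, so their word problems cannot be recognized by a bounded-error 2QCFA in expected time $2^{o(n)}$ \cite{Rem21}. For these groups, the algorithm of \cite{Rem20} is thus optimal both in the size of its register and, up to the constant in the exponent, in its running time.

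Our theorem does not separate the polynomial-time classes. A natural approach is to pad the separating languages, as in \cite{Say25}. However, a pad whose structure can be checked in polynomial time might supply the small rotations that Section~\ref{sec:long} excludes.

\begin{openProblem}
Is the hierarchy by register dimension strict for 2QCFA that run in expected polynomial time?
\end{openProblem}

\subsection{Classifying Groups by Register Size}

Theorem~\ref{thm:structure} is a necessary condition, and we do not claim that it is sufficient. It is effective for groups that are far from discrete in their real representations. It imposes no restriction on a group such as $\SL_n(\Z)$ or the discrete Heisenberg group, for which one may take $Q_2=Q$.

\begin{openProblem}
For each $d$, exactly which groups have word problem in $\mathsf{B2QCFA}(d)$? In particular, can the word problem of the discrete Heisenberg group be recognized with bounded error using a single qubit, in any time bound?
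\end{openProblem}

\end{document}
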